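\documentclass[leqno,10pt,a4paper]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mk}{\mathbb{M}^n_k}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\two}{\mathrm{I\!I}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\newcommand{\snk}{\sn_k}
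\newcommand{\ctk}{\ct_k}

\begin{document}

\title[Sharp gradient estimates under Ricci curvature and radius bounds]{Sharp gradient estimates for Green's functions under Ricci curvature and radius bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\lambda>0$ and every complete manifold with Ricci curvature bounded below, we bound the gradient of Green's function for $-\Delta+\lambda$ by that of the Neumann Green's function of a model ball.
Equality at one point characterizes the simply connected space forms and real projective space.
In positive Ricci curvature and at the conformal value of $\lambda$, the bound is strictly stronger than Manea's at every point of every manifold other than the model sphere.
We also derive a monotonicity formula, and we determine in terms of the volume, up to constants, the least deficit in the comparison with the sphere.
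\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We strengthen Manea's gradient estimate for Green's functions in positive Ricci curvature \cite{Manea}, and we extend it to all positive constant potentials, all Ricci lower bounds, and all dimensions $n\geq2$.
Manea's theorem concerns a closed manifold of dimension $n\geq 3$ with $\ric\geq(n-1)kg$ and $k>0$.
It says that Green's function $G$ for $-\Delta+n(n-2)k/4$ satisfies
\begin{equation}\label{eq:manea}
\|\nabla G\|^2+\frac{k(n-2)^2}{4}G^2\leq(n-2)^2G^{\frac{2(n-1)}{n-2}},
\end{equation}
and that only the round sphere $\Sph^n_k$ of curvature $k$ has a point of equality.
We replace the sphere by a smaller model: a ball with the same radius as the manifold, with Neumann boundary conditions.

Let $\Mk$ be the simply connected space form of curvature $k\in\R$, and let $\pi_k\in(0,\infty]$ be its diameter.
Fix $\lambda>0$.
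For $0<R<\pi_k$, let $\phi_R$ be the Neumann Green's function\footnote{All manifolds are connected. Green's functions are normalized by $(-\Delta+\lambda)G=c_n\delta_p$, where $c_n:=\max\{n-2,1\}\,\omega_{n-1}$ and $\omega_{n-1}:=\vol(\Sph^{n-1})$. On an open manifold we take the minimal positive solution.} for $-\Delta+\lambda$ on a ball of radius $R$ in $\Mk$, with singularity at the centre, written as a function of the distance to the centre.
For $R=\pi_k$, we use Green's function of $\Mk$ itself.
Each $\phi_R$ is strictly decreasing.
For a point $p$ of a manifold $M$, put $\rad(p):=\sup_M\dist(p,\cdot)$.
Our main result is the following.

\begin{theorem}\label{th:main}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$, with $\ric\geq(n-1)kg$ for some $k\in\R$.
Let $\lambda>0$, let $G$ be Green's function for $-\Delta+\lambda$ with singularity at $p$, and put $R:=\rad(p)\in(0,\pi_k]$.

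Then $b:=\phi_R^{-1}(G)$ is well-defined, and on $M\setminus\{p\}$ we have
\begin{equation}\label{eq:main}
\|\nabla G\|\leq|\phi_R'(b)|.
\end{equation}
There is a point of equality if and only if $(M,g)$ is isometric to $\Mk$, or $k>0$ and $(M,g)$ is isometric to the real projective space $\RP^n_k$ of constant curvature $k$.
\end{theorem}

Equivalently, $b$ is $1$-Lipschitz.
Viewed as a function of $G$, the right-hand side of \eqref{eq:main} is strictly increasing in $R$ (Lemma \ref{lem:model}), so any upper bound for $\rad(p)$ in $(0,\pi_k]$ may be used instead.
For each fixed $R$, this function is the best possible one if $k\leq0$, or if $k>0$ and $R\in(0,\pi_k/2]\cup\{\pi_k\}$; this follows from the equality cases and Proposition \ref{prop:optimal}.
We do not claim optimality for $\pi_k/2<R<\pi_k$.

To compare Theorem \ref{th:main} with \eqref{eq:manea}, take $n\geq3$, $k=1$, and the conformal value $\lambda=n(n-2)/4$.
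Then
\begin{equation}\label{eq:explicit}
\phi_R(r)=\left(2\sin(r/2)\right)^{2-n}+\cot^n(R/2)\left(2\cos(r/2)\right)^{2-n}.
\end{equation}
For $R=\pi$ the second term is absent, and \eqref{eq:main} is exactly \eqref{eq:manea}.
By Cheng's maximal diameter theorem, every manifold other than the sphere has $R<\pi$, and on it \eqref{eq:main} is strictly stronger than \eqref{eq:manea} at every point.
For instance, when $n=4$, \eqref{eq:manea} reads $\|\nabla G\|^2+G^2\leq4G^3$.
If $\rad(p)\leq\pi/2$, Theorem \ref{th:main} gives $\|\nabla G\|^2+4G^2\leq4G^3$, which is an identity on $\RP^4_1$.

Let us place the theorem among earlier results.
The first estimate of this kind is due to Colding \cite{Colding}, for the Laplacian of a non-parabolic manifold with $\ric\geq0$; it is the limit $\lambda\downarrow0$ of the case $k=0$, $R=\infty$ of \eqref{eq:main}.
Mari, Rigoli and Setti \cite{MRS} treated the $p$-Laplacian, without potential, on open manifolds with more general Ricci lower bounds, and spectral Ricci bounds are considered in \cite{CCMMR}.
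On closed manifolds, \eqref{eq:manea} was also proved for Einstein four-manifolds by Gursky and Malchiodi \cite{GM}.
It has since been adapted to Bakry--\'Emery curvature by Wang and Wu \cite{WW}, and refined to a Hessian inequality on positively curved Einstein manifolds by Manea and Reznikov \cite{MR}.
Wang \cite{Wang} extended it to a conformal $p$-Laplace equation.
These works on closed manifolds use the single potential for which the model solution is a power of $\sin(\sqrt k\,r/2)$, and they compare with the whole sphere.
Our method also strictly improves Wang's estimate (Theorem \ref{th:nonlinear}).

The idea of comparing gradients, at equal heights, with a one-dimensional Neumann model comes from the eigenvalue estimates of Kr\"oger \cite{Kroger} and Bakry--Qian \cite{BQ}.
For related comparisons for regular solutions of nonlinear equations, see \cite{AX,EGM,Sun}.

Colding and Manea apply the maximum principle to an explicit expression in $G$ and $\|\nabla G\|$.
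For general $\lambda$ and $R$, we define the corresponding quantity implicitly.
We show that $y:=-\phi_R'/\phi_R$ is strictly decreasing, define $\rho$ by $y(\rho)=\|\nabla\log G\|$, and put $P:=\log(\phi_R(\rho)/G)$.
Thus $e^{-P}\phi_R$ is the multiple of the model which attains the value and the slope of $G$ simultaneously.
If $\nu$, $g_0$ and $\two$ are the unit normal, metric and second fundamental form of the level sets of $G$, we will see that
\begin{equation}\label{eq:key}
\dv(\alpha\nabla P)-\alpha\xi\langle\nabla P,\nu\rangle=\left\|\two-\ctk(\rho)g_0\right\|^2+\ric(\nu,\nu)-(n-1)k
\end{equation}
for smooth functions $\alpha>0$ and $\xi$.
Here $\snk$ solves $\snk''+k\snk=0$ with $\snk(0)=0$ and $\snk'(0)=1$, and $\ctk:=\snk'/\snk$.
The estimate \eqref{eq:main} amounts to $P\leq0$.

Our second aim is to relate the gradient estimate to volume.
On a closed manifold, we prove a monotonicity formula for the level sets of $b$, which expresses the volume deficit of $M$ as a weighted integral of $1-\|\nabla b\|^2$ (Theorem \ref{th:volume}).
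As an application, we determine how far the comparison with the whole sphere is from equality.

\begin{theorem}\label{th:deficit}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$, with $\ric\geq(n-1)kg$ for some $k>0$, and put $\theta:=\vol(M)/\vol(\Sph^n_k)$.
Let $\lambda>0$, let $G$ be Green's function for $-\Delta+\lambda$ with singularity at a point of $M$, and put $\Phi:=\phi_{\pi_k}$ and $b:=\Phi^{-1}(G)$.

Then there are constants $c,C>0$, depending only on $n$, $k$ and $\lambda$, such that
\begin{equation}\label{eq:deficit}
c\left(\frac1\theta-1\right)\leq\inf_{0<b<\pi_k}\ \snk(b)\,|\Phi'(b)|\left(1-\|\nabla b\|^2\right)\leq C\left(\frac1\theta-1\right).
\end{equation}
For $n=4$, $k=1$ and $\lambda=2$, one may take $c=1/2$ and $C=3/2$, and the lower bound becomes
\begin{equation}\label{eq:four}
\|\nabla G\|^2+\frac{\vol(\Sph^4)}{\vol(M)}\,G^2\leq4G^3.
\end{equation}
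\end{theorem}

The closest earlier work here is by Kim and Park.
For the conformal value of $\lambda$ and $R=\pi_k$, they proved the volume identity \cite[Proposition 2.4]{KP}; together with \cite[Lemma 2.6]{KP}, it gives the lower bound in \eqref{eq:deficit} with $1-\theta$ in place of $1/\theta-1$.
We follow their use of Green's representation formula.
The new ingredients are a differential inequality valid for every $\lambda$, and the factor $1/\theta$, which gives the correct order on every manifold, however small its volume.

\textbf{Organization of the paper.}
Section \ref{sec:model} describes the functions $\phi_R$.
Theorem \ref{th:main} and its optimality are proved in Section \ref{sec:gradient}.
Section \ref{sec:monotonicity} contains the monotonicity formula, and Section \ref{sec:application} the proof of Theorem \ref{th:deficit}.
Appendix \ref{app:infinity} supplies a bound at infinity that is needed only for open manifolds, and Appendix \ref{app:nonlinear} treats the nonlinear equation of \cite{Wang}.

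\section{Green's function for the model balls}\label{sec:model}

Put $S:=\snk^{n-1}$ and $h:=S'/S=(n-1)\ctk$, so that
\begin{equation}\label{eq:hprime}
h'=-(n-1)(\ctk^2+k)=-(n-1)\snk^{-2}<0.
\end{equation}
Radial solutions of $\Delta\phi=\lambda\phi$ on $\Mk$ are the solutions of
\begin{equation}\label{eq:ode}
(S\phi')'=\lambda S\phi.
\end{equation}
Let $\Phi$ be the radial profile of Green's function of $\Mk$, which is $c_n$ times the Laplace transform of the heat kernel.
As the heat kernel has unit mass, we have $\lambda\omega_{n-1}\int_0^{\pi_k}S\Phi=c_n$, and hence $-S\Phi'(r)=\lambda\int_r^{\pi_k}S\Phi$.
Let $\psi$ be the solution of \eqref{eq:ode} which is regular at the origin, with $\psi(0)=1$.
Then $S\psi'(r)=\lambda\int_0^rS\psi$, so $\psi$ and $\psi'$ are positive on $(0,\pi_k)$.
The functions from the introduction are $\phi_{\pi_k}=\Phi$ and, for $R<\pi_k$,
\begin{equation}\label{eq:phiR}
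\phi_R=\Phi+a_R\psi,\qquad a_R:=-\frac{\Phi'(R)}{\psi'(R)}=\frac{\int_R^{\pi_k}S\Phi}{\int_0^RS\psi}.
\end{equation}
The coefficient $a_R$ is continuous in $R$, and decreases strictly to $a_{\pi_k}:=0$.
For every $R\in(0,\pi_k]$, we have
\begin{equation}\label{eq:flux}
-S(r)\phi_R'(r)=\lambda\int_r^RS\phi_R>0\quad\text{for }0<r<R,\qquad \lambda\omega_{n-1}\int_0^RS\phi_R=c_n.
\end{equation}
We regard $\phi_R$ as a function on $(0,R]\cap\R$, and we write
\[
\mu(R):=\inf\phi_R,\qquad F_R:=|\phi_R'|\circ\phi_R^{-1},\qquad y:=-\phi_R'/\phi_R.
\]
By \eqref{eq:ode}, $y$ satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
y'=y^2-hy-\lambda.
\end{equation}
For $k\leq0$, let $\ell_k$ be the positive root of $\ell^2-(n-1)\sqrt{-k}\,\ell-\lambda=0$.
It is strictly decreasing in $k$.

\begin{lemma}\label{lem:model}
Let $R\in(0,\pi_k]$.
Put $\ell:=0$ if $R<\infty$, and $\ell:=\ell_k$ if $R=\infty$.
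\begin{enumerate}
\item[(i)] We have $y'<0$ on $(0,R)$, and $y$ maps $(0,R)$ onto $(\ell,\infty)$.
In particular, $|\phi_R'|=y\phi_R$ is strictly decreasing, and $\mu(\infty)=0$.
\item[(ii)] If $R<R'\leq\pi_k$, then $\mu(R)>\mu(R')$, and $F_R<F_{R'}$ on $[\mu(R),\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:riccati} and using \eqref{eq:hprime}, we get
\begin{equation}\label{eq:ymono}
(S\phi_R^2y')'=S\phi_R^2\left(y''+(h-2y)y'\right)=-S\phi_R^2h'y>0.
\end{equation}
So if $y'(r_0)\geq0$ for some $r_0$, then $y'>0$ on $(r_0,R)$.
For finite $R$ this is impossible, because $y(r_0)>0=y(R)$.
Letting $R\to\infty$ in \eqref{eq:phiR} gives $y'\leq0$ for $R=\infty$, and the same observation shows that this inequality is strict.
The singularity of $\Phi$ gives $y\to\infty$ at $0$.
If $R=\infty$, then $y$ has a non-negative limit at infinity.
By \eqref{eq:riccati}, $y'$ also has a limit, which must be zero; hence $y\to\ell_k$.
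This proves (i).

For (ii), since $a_R>a_{R'}$, we have $\phi_R>\phi_{R'}$ and $|\phi_R'|<|\phi_{R'}'|$ on $(0,R]$.
Thus $\mu(R)>\phi_{R'}(R)>\mu(R')$.
If $\phi_R(r)=\phi_{R'}(r')$, then $r'<r$, and so $|\phi_R'(r)|<|\phi_{R'}'(r)|<|\phi_{R'}'(r')|$ by (i).
\end{proof}

\begin{example}\label{ex:models}
Suppose that $k>0$.
Then $\Phi(\pi_k-r)$ is a multiple of $\psi(r)$.
Green's function of $\RP^n_k$ has the profile $\Phi(r)+\Phi(\pi_k-r)$, whose derivative vanishes at $\pi_k/2$, so it equals $\phi_{\pi_k/2}(\dist(p,\cdot))$.
If $n\geq3$, $k=1$ and $\lambda=n(n-2)/4$, then $\Phi(r)=(2\sin(r/2))^{2-n}$ (cf.~\cite[Lemma 2.1]{Manea}), and \eqref{eq:phiR} becomes \eqref{eq:explicit}.
\end{example}

Finally, we recall the standard asymptotics of Green's function $G$ on a general manifold.
As $d:=\dist(p,\cdot)\to0$,
\begin{equation}\label{eq:pole}
\begin{aligned}
G&\sim d^{2-n}, &\|\nabla G\|&\sim(n-2)d^{1-n}&&\text{if }n\geq3,\\
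G&\sim\log(1/d), &\|\nabla G\|&\sim 1/d&&\text{if }n=2.
\end{aligned}
\end{equation}
These are local statements, which follow from the parametrix construction (cf.~\cite[Chapter 4]{Aubin} and \cite[Theorem A.1]{Manea}).
They hold for each $\phi_R$ as well.

\section{The sharp gradient estimate}\label{sec:gradient}

Let $(M,g)$, $\lambda$, $p$ and $G$ be as in Theorem \ref{th:main}, and let $R\in(0,\pi_k]$ be arbitrary for now.
Since $\Delta G=\lambda G>0$ away from $p$, the function $G$ has no local maximum there.
Its level sets have measure zero, because the Hessian of a smooth function vanishes almost everywhere on a level set.

Put $Y:=\|\nabla\log G\|$.
Where $Y>0$, let $\nu:=-\nabla G/\|\nabla G\|$.
Let $g_0$ be the metric of the level sets, $\two:=\nabla\nu|_{\nu^\perp}$ their second fundamental form, and $H:=\dv\nu$ their mean curvature.
The equation $\Delta\log G=\lambda-Y^2$, with $\nabla\log G=-Y\nu$, becomes
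\begin{equation}\label{eq:normal}
\nu(\log Y)=Y-\frac{\lambda}{Y}-H.
\end{equation}
The tangential part of $\nabla\log Y$ is $\nabla^\top\log Y=\nabla_\nu\nu$.
Hence the Bochner formula for vector fields, $\dv(\nabla_\nu\nu)=\nu(\dv\nu)+\tr(\nabla\nu\circ\nabla\nu)+\ric(\nu,\nu)$, reads
\begin{equation}\label{eq:tangential}
\dv\left(\nabla^\top\log Y\right)=\nu(H)+\|\two\|^2+\ric(\nu,\nu).
\end{equation}

With $\ell$ as in Lemma \ref{lem:model}, consider the open set $\Omega:=\{Y>\ell\}\subset M\setminus\{p\}$.
By that lemma,
\[
\rho:=y^{-1}(Y),\qquad P:=\log\frac{\phi_R(\rho)}{G},\qquad\alpha:=-\frac{y'(\rho)}{Y^2}
\]
are smooth functions on $\Omega$, and $\alpha>0$.
We begin with the identity announced in the introduction.

\begin{proposition}\label{prop:key}
Equation \eqref{eq:key} holds on $\Omega$, with $\xi:=H-2\ctk(\rho)+(h'y/y')(\rho)$.
In particular, $P$ satisfies the strong maximum principle on $\Omega$.
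\end{proposition}

\begin{proof}
In this proof, all model functions are evaluated at $\rho$; in particular, $y=Y$.
We have $\nabla P=Y(\nu-\nabla\rho)$, and so
\begin{equation}\label{eq:gradP}
\alpha\nabla P=\frac{y'}{y}(\nabla\rho-\nu)=\nabla\log Y-\frac{y'}{y}\nu.
\end{equation}
By \eqref{eq:normal} and \eqref{eq:riccati}, the normal component of this vector field is $E:=h-H$.
Therefore
\[
\alpha\nabla P=\nabla^\top\log Y+E\nu,\qquad\nu(\rho)=1+\frac{y}{y'}E.
\]
We take the divergence and use \eqref{eq:tangential}.
The terms containing $\nu(H)$ cancel, which leaves
\[
\dv(\alpha\nabla P)=\|\two\|^2+\ric(\nu,\nu)+h'+\left(\frac{h'y}{y'}+H\right)E.
\]
On the other hand, \eqref{eq:hprime} and $\tr\two=h-E$ give
\[
\|\two\|^2+h'=\|\two-\ctk g_0\|^2-2E\ctk-(n-1)k.
\]
Since $E=\alpha\langle\nabla P,\nu\rangle$, this proves \eqref{eq:key}.
Its right-hand side is non-negative, and the operator on its left-hand side is elliptic with no zeroth-order term.
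\end{proof}

\begin{lemma}\label{lem:pole}
The set $\Omega$ contains a punctured neighbourhood of $p$, and $P\to0$ at $p$.
\end{lemma}

\begin{proof}
By \eqref{eq:pole}, $Y\to\infty$ at $p$, so $\rho\to0$.
If $n\geq3$, the equation $y(\rho)=Y$ gives $\rho\sim d$.
If $n=2$, it gives $\rho\log(1/\rho)\sim d\log(1/d)$, and taking logarithms yields $\log\rho\sim\log d$.
In both cases, $\phi_R(\rho)\sim G$.
\end{proof}

We call $R\in(0,\pi_k]$ \emph{admissible} if either $M$ is closed, $R<\infty$ and $\mu(R)\leq\min G$, or $M$ is open and $R=\infty$.
For such $R$, the function $b:=\phi_R^{-1}(G)$, extended by $b(p):=0$, is continuous on $M$ and smooth on
\[
M_0:=\{0<b<R\}.
\]
On $M_0$ we have $\|\nabla b\|=Y/y(b)$.
Thus $\|\nabla b\|<1$ on $M_0\setminus\Omega$, while on $\Omega$
\begin{equation}\label{eq:equivalence}
P\leq0\iff\rho\geq b\iff\|\nabla b\|\leq1,
\end{equation}
and the same equivalences hold with strict inequalities.
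Note that $\Omega\subset M_0$, since a point with $b=R$ is a minimum of $G$.

\begin{proposition}\label{prop:closed}
Suppose that $M$ is closed.
Then every finite $R\in[\rad(p),\pi_k]$ is admissible, and $P\leq0$ on $\Omega$ for every admissible $R$.
\end{proposition}

\begin{proof}
Let $R\in(0,\pi_k]$ be finite, and put $\gamma:=\min\{1,\min G/\mu(R)\}$.
Set $\rho:=R$ at the critical points of $G$, and $P(p):=0$.
By Lemmas \ref{lem:model} and \ref{lem:pole}, this extends $P$ to a continuous function on $M$, and $P\leq-\log\gamma$ on $M\setminus\Omega$.
If the maximum of $P$ is attained in $\Omega$, then $P$ is constant on a component of $\Omega$ by Proposition \ref{prop:key}.
The maximum is then also attained on the boundary of that component, which is a non-empty subset of $M\setminus\Omega$.
Hence
\[
P\leq-\log\gamma\quad\text{on }M.
\]
For admissible $R$ we have $\gamma=1$, which gives the second assertion.

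Suppose that $R$ is not admissible, so that $\gamma<1$.
The function $\widetilde b:=\phi_R^{-1}(G/\gamma)$ tends to $0$ at $p$, and equals $R$ at a minimum point $x$ of $G$.
Applying \eqref{eq:equivalence} to $G/\gamma$, for which $P$ is replaced by $P+\log\gamma$, we see that $\|\nabla\widetilde b\|\leq1$ on $\{0<\widetilde b<R\}$, with strict inequality near $p$.
Integrating along a minimizing geodesic from $p$ to $x$, up to the first point where $\widetilde b=R$, we obtain $R<\dist(p,x)\leq\rad(p)$.
\end{proof}

We can now prove the gradient estimate and its rigidity for all admissible radii, including those smaller than $\rad(p)$.

\begin{theorem}\label{th:admissible}
If $R$ is admissible, then $\|\nabla G\|\leq F_R(G)$ on $M\setminus\{p\}$, and $b$ is $1$-Lipschitz on $M$.

If $\|\nabla b\|=1$ at some point of $M_0$, then $b=\dist(p,\cdot)$, and either $R=\pi_k$ and $(M,g)$ is isometric to $\Mk$, or $k>0$, $R=\pi_k/2$ and $(M,g)$ is isometric to $\RP^n_k$.
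\end{theorem}

\begin{proof}
For closed $M$, the inequality follows from Proposition \ref{prop:closed} and \eqref{eq:equivalence}.

Let $M$ be open, so that $k\leq0$ and $R=\infty$.
Fix $k'<k$, and define $\Omega$ and $P$ using the model of curvature $k'$.
By Lemma \ref{lem:infinity}, the upper limit of $Y$ at infinity is at most $\ell_k<\ell_{k'}$, so $\Omega$ is bounded.
We have $P\to0$ at $p$.
At every other boundary point of $\Omega$, we have $\rho\to\infty$, and hence $P\to-\infty$.
Proposition \ref{prop:key} then gives $P\leq0$, which is the inequality for the model of curvature $k'$.
Now let $k'\uparrow k$.
The heat kernel of $\mathbb M^n_{k'}$ is continuous in $k'$ and bounded by the Euclidean one, so the profiles $\Phi$ converge pointwise.
They are convex by Lemma \ref{lem:model}(i), so they converge in $C^1_{\mathrm{loc}}$.
The functions $F_\infty$ therefore converge, and the inequality follows for $k$.

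In both cases $\|\nabla b\|\leq1$ on $M_0$, and integration along geodesics shows that $b$ is $1$-Lipschitz.

We turn to rigidity.
The set $\{b<R\}$ is connected.
Indeed, it equals $M$ if $M$ is open, and if $M$ is closed, a component not containing $p$ would contain a local maximum of $G$.
As $n\geq2$, the set $M_0$ is connected too.
Its subset $\{\|\nabla b\|=1\}$ is relatively closed.
By \eqref{eq:equivalence}, this subset is the zero set in $\Omega$ of the non-positive function $P$, so it is open by Proposition \ref{prop:key}.
If it is non-empty, then $\Omega=M_0$ and $P\equiv0$, and \eqref{eq:key} gives
\begin{equation}\label{eq:rigid}
\|\nabla b\|=1\quad\text{and}\quad\two=\ctk(b)g_0\quad\text{on }M_0.
\end{equation}

The integral curves of $\nabla b$ are then unit-speed geodesics, along which $b$ runs through all of $(0,R)$.
They issue from $p$, the only zero of $b$.
Since $b$ is $1$-Lipschitz, it follows that $b=\dist(p,\cdot)$ on $M_0$.
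Every unit-speed geodesic from $p$ is thus initially such an integral curve, and so it minimizes up to time $R$.
Hence $\exp_p$ maps the open ball of radius $R$ diffeomorphically onto $\{b<R\}$.
In polar coordinates $g=dr^2+g_r$, and \eqref{eq:rigid} says that $\partial_rg_r=2\ctk(r)g_r$, so $g_r=\snk^2(r)g_{\Sph^{n-1}}$.
If $R=\infty$, we are done.

Suppose that $R<\infty$.
As $\{b=R\}$ has measure zero, the ball $B(p,R)$ is dense and has full measure in $M$.
So $b=\dist(p,\cdot)$ everywhere, $M$ has constant curvature $k$, and $M=\Mk/\Gamma$ has the volume of a model ball of radius $R$.
If $R=\pi_k$, then $\Gamma$ is trivial.

If $R<\pi_k$, let $\widetilde p$ be a lift of $p$.
The open balls of radius $R$ about the points of $\Gamma\widetilde p$ are disjoint, and their closures form a locally finite cover of $\Mk$.
Each point of the sphere $\partial B(\widetilde p,R)$ is a limit of points outside $\overline{B}(\widetilde p,R)$, so it is at distance exactly $R$ from another point of $\Gamma\widetilde p$.
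This sphere is therefore covered by finitely many bisectors, one of which must contain an open piece of it.
Bisectors in $\Mk$ are totally geodesic hypersurfaces, so $\ctk(R)=0$; that is, $k>0$ and $R=\pi_k/2$.
Comparing volumes gives $|\Gamma|=2$, and the only free isometric involution of the sphere is the antipodal map.
\end{proof}

In particular, $b\leq\dist(p,\cdot)$.
For $R\geq\rad(p)$, this says that $G\geq\phi_R(\dist(p,\cdot))$, an elliptic counterpart of the heat kernel comparison of Cheeger and Yau \cite{CY}.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Myers' theorem and Proposition \ref{prop:closed}, $R=\rad(p)$ is admissible, so Theorem \ref{th:admissible} gives \eqref{eq:main}.
Suppose that equality holds at $x$.
If $x\in M_0$, the rigidity part of that theorem applies.
Otherwise $b(x)=R\geq\dist(p,x)$.
As $b$ is $1$-Lipschitz, it then grows at unit rate along a minimizing geodesic from $p$ to $x$.
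So $\|\nabla b\|=1$ at the interior points of this geodesic, and the rigidity part applies again.
Conversely, \eqref{eq:main} is an identity on $\Mk$, and on $\RP^n_k$ by Example \ref{ex:models}.
\end{proof}

We close this section by showing that $F_R$ cannot be lowered at any value when $R<\pi_k/2$, even though equality is never attained in this range.

\begin{proposition}\label{prop:optimal}
Let $0<R<\pi_k/2$.
For small $\varepsilon>0$, there are a smooth metric on $\RP^n$ with sectional curvature at least $k$ and a point $p$ with $\rad(p)=R$, such that Green's function $G_\varepsilon$ depends only on $r=\dist(p,\cdot)$, and $G_\varepsilon\to\phi_R$ in $C^1_{\mathrm{loc}}(0,R)$ as $\varepsilon\downarrow0$.
\end{proposition}

\begin{proof}
Let $\chi\geq0$ be smooth, supported in $[R-\varepsilon,R+\varepsilon]$, even about $R$, and non-decreasing on $[0,R]$, with $\chi(R)=1$.
For $\tau\geq0$, solve
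\[
\sigma''+(k+\tau\chi)\sigma=0,\qquad\sigma(0)=0,\quad\sigma'(0)=1.
\]
The minimum of $\sigma'$ on $[0,R]$ is positive for $\tau=0$, and negative for large $\tau$ by Sturm comparison.
Choose $\tau$ for which it is zero.
Then $0<\sigma\leq\snk$ on $(0,R]$.
If $\sigma'(r_0)=0$ with $r_0\leq R$, then $\sigma''(r_1)<0$ for some $r_1<r_0$.
The monotonicity of $\chi$ gives $\sigma''<0$ on $[r_1,R]$, which forces $r_0=R$.
Thus $\sigma'(R)=0$, and $\sigma$ is even about $R$.

The metric $dr^2+\sigma^2g_{\Sph^{n-1}}$, with $0\leq r\leq2R$, is a smooth metric on the sphere.
On $[0,R]$, we have $-\sigma''/\sigma\geq k$ and $(\sigma'^2+k\sigma^2)'=-2\tau\chi\sigma\sigma'\leq0$, whence $(1-\sigma'^2)/\sigma^2\geq k$.
So its sectional curvature is at least $k$.
Take the quotient by $(r,v)\mapsto(2R-r,-v)$, and let $p$ be the image of the poles.

Green's function is radial, and satisfies $-\sigma^{n-1}G_\varepsilon'(r)=\lambda\int_r^R\sigma^{n-1}G_\varepsilon$.
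On $(0,R-\varepsilon]$ we have $\sigma=\snk$, so $G_\varepsilon=\Phi+a\psi$ there, for some constant $a$.
Evaluating at $R-\varepsilon$, and using that $G_\varepsilon$ is decreasing, we get
\[
0\leq(S\psi')(R-\varepsilon)\,(a_{R-\varepsilon}-a)\leq\lambda\varepsilon S(R)\,(\Phi+a\psi)(R-\varepsilon).
\]
The first inequality bounds $a$ from above, and the second then shows that $a\to a_R$ as $\varepsilon\downarrow0$.
\end{proof}

\section{The monotonicity formula}\label{sec:monotonicity}

In this section, $M$ is closed, $R$ is admissible, and $b=\phi_R^{-1}(G)$.
We write
\[
w:=\|\nabla b\|^2,\qquad z:=1-w,\qquad q:=\lambda/y,
\]
so that $0\leq z\leq1$ on $M_0$ by Theorem \ref{th:admissible}.
Expanding $\Delta\phi_R(b)=\lambda\phi_R(b)$ and using \eqref{eq:ode}, we find that
\begin{equation}\label{eq:laplaceb}
\Delta b=h(b)w-q(b)z\quad\text{on }M_0.
\end{equation}
Let $V_k(R):=\omega_{n-1}\int_0^RS$ be the volume of the model ball.
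For $r\in(0,R)$, define
\[
A(r):=\frac{\int_{b>r}G}{\int_r^RS\phi_R},\qquad K(r):=\frac{\phi_R(r)\int_r^RS}{\int_r^RS\phi_R}-1.
\]
The function $A$ is continuous, since the level sets of $b$ have measure zero.
The function $K$ is positive, since $\phi_R$ is strictly decreasing.
At a regular value $r$ of $b$, the divergence theorem gives $\lambda\int_{b>r}G=\int_{b=r}\|\nabla G\|$.
By \eqref{eq:flux}, $A$ is therefore a normalized weighted area:
\begin{equation}\label{eq:area}
A(r)=\snk^{1-n}(r)\int_{b=r}\|\nabla b\|.
\end{equation}
The next result extends identities from \cite[Section 6]{Manea} and \cite[Section 2]{KP}, which concern the conformal value of $\lambda$ and $R=\pi_k$.

\begin{theorem}\label{th:volume}
For every $r\in(0,R)$, we have
\begin{equation}\label{eq:monotone}
A(r)=\omega_{n-1}-\int_{b<r}\frac{q(b)}{S(b)}\left(1-\|\nabla b\|^2\right),
\end{equation}
so $A$ is non-increasing.
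Moreover,
\begin{equation}\label{eq:volume}
V_k(R)-\vol(M)=\int_{M_0}K(b)\left(1-\|\nabla b\|^2\right).
\end{equation}
\end{theorem}

\begin{proof}
Put $X:=\nabla b/S(b)$.
By \eqref{eq:area}, the flux of $X$ through a regular level set $\{b=r\}$ is $A(r)$, and by \eqref{eq:laplaceb}, $\dv X=-q(b)z/S(b)$.
Since $\lambda\int_MG=c_n$, \eqref{eq:flux} shows that $A(r)\to\omega_{n-1}$ as $r\downarrow0$.
The divergence theorem now gives \eqref{eq:monotone} at regular values, and hence everywhere by Sard's theorem and continuity.

Next, put $\zeta(r):=\int_r^RS$.
By \eqref{eq:flux}, $q\zeta/S=K+1$, and so
\[
-\dv(\zeta(b)X)=w+(K(b)+1)z=1+K(b)z.
\]
For regular values $0<r_1<r_2<R$, whose level sets may be empty, it follows that
\[
\int_{r_1<b<r_2}(1+K(b)z)=\zeta(r_1)A(r_1)-\zeta(r_2)A(r_2).
\]
Let $r_1\downarrow0$ and $r_2\uparrow R$.
As $0\leq A\leq\omega_{n-1}$, the right-hand side tends to $V_k(R)$.
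Since $M_0$ has full measure, this proves \eqref{eq:volume}.
\end{proof}

Thus Bishop's inequality $\vol(M)\leq V_k(R)$ holds for every admissible $R$, and not only for $R\geq\rad(p)$.
This gives sharp bounds for the minimum of Green's function.

\begin{corollary}
Define $R_0\in(0,\rad(p)]$ by $V_k(R_0)=\vol(M)$.
Then
\[
\mu(\rad(p))\leq\min G\leq\mu(R_0).
\]
Either inequality is an equality if and only if $k>0$ and $(M,g)$ is isometric to $\Sph^n_k$ or $\RP^n_k$.
\end{corollary}

\begin{proof}
The lower bound is part of Theorem \ref{th:main}, and if it is attained, then \eqref{eq:main} is an equality at a minimum of $G$.
If $\min G\geq\mu(R_0)$, then $R_0$ is admissible, and \eqref{eq:volume} gives $\|\nabla b\|=1$ on $M_0$.
Theorem \ref{th:admissible} then identifies $M$ as one of the two spaces, and on these both bounds are equalities.
\end{proof}

\section{Application to the spherical gradient deficit}\label{sec:application}

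We now prove Theorem \ref{th:deficit}.
Throughout, $n\geq3$, $k>0$, $R=\pi_k$ and $\mu:=\Phi(\pi_k)$.
The theorem is trivial for $\Sph^n_k$, so we assume that $M$ is not this sphere.
Then $b\leq\rad(p)<\pi_k$ by Cheng's theorem, and so $M_0=M\setminus\{p\}$.
Put
\[
\Psi:=\snk\cdot|\Phi'|,\qquad u:=\Psi(b)z,\qquad J:=q^2+nq\ctk,
\]
so that $u$ is the function in \eqref{eq:deficit}.
Let $N:=\hess b+\ctk(b)\,db\otimes db$, let $\mathring N$ be its traceless part, and put
\[
\mathcal D:=\|\mathring N\|^2+\ric(\nabla b,\nabla b)-(n-1)kw\geq0.
\]
At the conformal value of $\lambda$ we have $J\equiv n^2k/4$, and the following identity reduces to the one with which Manea proves \eqref{eq:manea}.

\begin{proposition}\label{prop:laplaceu}
On $M\setminus\{p\}$, we have
\[
\Delta u=-2\Psi(b)\mathcal D+\left(\left(2J(b)-nk-\lambda\right)w+\frac{n-2}{n}J(b)z\right)u.
\]
\end{proposition}

\begin{proof}
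All model functions are now evaluated at $b$.
Write $t:=\ctk$ and $\beta:=(n-2)t+q$.
By \eqref{eq:ode} and \eqref{eq:riccati},
\begin{equation}\label{eq:qprime}
t'=-t^2-k,\qquad q'=q^2+(n-1)tq-\lambda,\qquad\Psi'=-\beta\Psi.
\end{equation}
Using \eqref{eq:laplaceb}, which gives $\tr N=ntw-qz$, we compute
\begin{align*}
\|\hess b\|^2&=\|\mathring N\|^2+\tfrac1n(ntw-qz)^2-t\langle\nabla w,\nabla b\rangle-t^2w^2,\\
\langle\nabla\Delta b,\nabla b\rangle&=h'w^2-q'wz+(h+q)\langle\nabla w,\nabla b\rangle.
\end{align*}
The Bochner formula for $b$ thus becomes
\[
\Delta z=-2\mathcal D+2\beta\langle\nabla z,\nabla b\rangle-2z\left(\left((n-1)k-2tq-q'\right)w+\tfrac1nq^2z\right).
\]
We also have $\Delta\Psi(b)=\Psi\cdot\left((\beta^2-\beta'-\beta h)w+\beta qz\right)$.
In the product rule for $u=\Psi(b)z$ the gradient terms cancel, and we obtain $\Delta u=-2\Psi\mathcal D+(Q_1w+Q_2z)u$, where, by \eqref{eq:qprime},
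\begin{align*}
Q_1&=\beta^2-\beta'-\beta h-2(n-1)k+4tq+2q'=q^2+(n+1)tq+q'-nk=2J-nk-\lambda,\\
Q_2&=\beta q-\frac2nq^2=\frac{n-2}{n}J.\qedhere
\end{align*}
\end{proof}

To use this identity, we need an upper bound for $J$.
Near the antipode, $\Phi$ is a smooth even function of $s:=\pi_k-r$, and \eqref{eq:ode} gives
\begin{equation}\label{eq:antipode}
\Phi=\mu\left(1+\frac{\lambda s^2}{2n}+O(s^4)\right),\qquad q=\frac ns+O(s),\qquad\ctk=-\frac1s+O(s).
\end{equation}

\begin{lemma}\label{lem:super}
Put
\[
J_*:=\max\left\{\frac{n\lambda}{n-2},\frac{n(\lambda+nk)}{n+2}\right\},\qquad\Lambda:=\max\left\{2J_*-nk-\lambda,\frac{n-2}{n}J_*\right\}>0.
\]
Then $J\leq J_*$, and $(-\Delta+\Lambda)u\geq0$ on $M\setminus\{p\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:qprime}, $J'=((n-2)J-n\lambda)\ctk+(2J-2\lambda-nk)q$.
Substituting $n\ctk=J/q-q$, we get
\[
nJ'=\frac Jq\left((n-2)J-n\lambda\right)+q\left((n+2)J-n(\lambda+nk)\right).
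\]
If $J(r_0)>J_*$, then $J$ increases on $[r_0,\pi_k)$, with $nJ'\geq(n+2)(J(r_0)-J_*)q$.
This is impossible, since \eqref{eq:antipode} shows that, near $\pi_k$, the function $J$ is bounded and $q$ is not integrable.
The second assertion follows from Proposition \ref{prop:laplaceu}, because $u,w,z\geq0$ and $w+z=1$.
\end{proof}

The factor $1/\theta$ in the lower bound comes from the next lemma.
It is an instance of Talenti's symmetrization argument \cite{Talenti}, combined with the L\'evy--Gromov inequality in the manner of \cite{BBG}.
That inequality (cf.~\cite[Appendix C]{Gromov}) states that every smooth domain $D\subset M$ satisfies $\vol(\partial D)/\vol(M)\geq I(\vol(D)/\vol(M))$, where $I$ is the function for which balls in $\Sph^n_k$ give equality.

\begin{lemma}\label{lem:minimum}
For every $\lambda>0$, we have $\min G\geq\mu/\theta$.
\end{lemma}

\begin{proof}
The function $v(\tau):=\vol(G<\tau)/\vol(M)$ is an increasing homeomorphism from $[\min G,\infty)$ onto $[0,1)$.
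Put $U(s):=\int_0^sv^{-1}$.
At a regular value $\tau$ of $G$, we have
\[
\int_{G=\tau}\|\nabla G\|=\lambda\int_{G<\tau}G=\lambda\vol(M)U(v(\tau)),\qquad\int_{G=\tau}\frac1{\|\nabla G\|}=\vol(M)v'(\tau).
\]
The Cauchy--Schwarz and L\'evy--Gromov inequalities give $1\leq\lambda U(v)I(v)^{-2}v'$ almost everywhere.
The increment of a non-decreasing function is at least the integral of its derivative, so
\[
U'(s_2)-U'(s_1)\leq\lambda\int_{s_1}^{s_2}\frac{U}{I^2}\qquad\text{for }0<s_1<s_2<1.
\]
The corresponding function $U_0$ for $\Sph^n_k$ satisfies this with equality.
Hence $U-U_0/\theta$ is concave on every interval on which it is negative.
It vanishes at $0$, and also at $1$, because $U(1)=c_n/(\lambda\vol(M))$.
It is therefore non-negative, and so is its derivative at $0$, which equals $\min G-\mu/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deficit}]
As $r\downarrow0$, both $\Psi$ and $K$ are asymptotic to positive multiples of $r^{2-n}$.
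As $r\uparrow\pi_k$, \eqref{eq:antipode} gives $\Psi\sim\mu\lambda s^2/n$ and $K\sim\lambda s^2/(n(n+2))$.
So $\kappa_-:=\inf\Psi/K$ and $\kappa_+:=\sup\Psi/K$ are positive and finite, and \eqref{eq:volume} yields
\begin{equation}\label{eq:integralu}
\kappa_-\vol(\Sph^n_k)(1-\theta)\leq\int_Mu\leq\kappa_+\vol(\Sph^n_k)(1-\theta).
\end{equation}
Dividing by $\vol(M)$ gives the upper bound in \eqref{eq:deficit}, with $C=\kappa_+$.

For the lower bound, fix $x\neq p$, and let $G^\Lambda$ be Green's function for $-\Delta+\Lambda$ with singularity at $x$.
Let $\mu_\Lambda$ be the value of $\mu$ for this operator.
By Lemma \ref{lem:minimum}, $f:=G^\Lambda-\mu_\Lambda/\theta$ is non-negative, and
\[
(-\Delta+\Lambda)f=c_n\delta_x-\Lambda\mu_\Lambda/\theta.
\]
Let $\chi_\varepsilon$ be a cut-off function which vanishes on $B(p,\varepsilon)$ and equals one outside $B(p,2\varepsilon)$, with $\|\nabla\chi_\varepsilon\|^2+|\Delta\chi_\varepsilon|=O(\varepsilon^{-2})$.
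By Lemma \ref{lem:super} and integration by parts,
\[
0\leq\int_M\chi_\varepsilon f\,(-\Delta+\Lambda)u=c_nu(x)-\frac{\Lambda\mu_\Lambda}{\theta}\int_M\chi_\varepsilon u+O\left(\varepsilon^{-2}\int_{B(p,2\varepsilon)}u\right).
\]
By \eqref{eq:pole}, we have $b\sim d$ and $\|\nabla b\|\to1$ at $p$.
So $u=o(d^{2-n})$, and the error term tends to zero with $\varepsilon$.
Together with \eqref{eq:integralu}, this gives the lower bound, with
\[
c=\kappa_-\Lambda\mu_\Lambda\vol(\Sph^n_k)/c_n.
\]

Finally, let $n=4$, $k=1$ and $\lambda=2$.
Then $\Phi=(2\sin(r/2))^{-2}$, $\Psi=\frac12\cot^2(r/2)$ and $K=\frac13\cot^2(r/2)$, so $\kappa_\pm=3/2$.
Also $\Lambda=2$, $\mu_\Lambda=1/4$, $\vol(\Sph^4)=4\omega_3/3$ and $c_4=2\omega_3$, which gives $c=1/2$.
Since $2u=4G-1-\|\nabla G\|^2/G^2$ in this case, \eqref{eq:four} follows.
\end{proof}

\appendix

\section{The gradient of Green's function at infinity}\label{app:infinity}

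The following bound was used for open manifolds in Theorem \ref{th:admissible}.
Its proof is the localization argument of Cheng and Yau \cite{ChengYau}, with attention to the constant.

\begin{lemma}\label{lem:infinity}
If $M$ is open and $\ric\geq(n-1)kg$ with $k\leq0$, then $\limsup_{x\to\infty}Y(x)\leq\ell_k$.
\end{lemma}

\begin{proof}
Where $Y>0$, equations \eqref{eq:normal} and \eqref{eq:tangential} give
\begin{equation}\label{eq:logY}
\Delta\log Y=\|\two\|^2+\ric(\nu,\nu)+\left(2Y-\nu(\log Y)\right)\nu(\log Y).
\end{equation}
Let $x$ satisfy $L:=\dist(p,x)/2\geq1$ and $Y(x)>0$, and put $\eta:=1-\dist(x,\cdot)^2/L^2$.
Let $T\geq Y(x)$ be the maximum of $\eta Y$ on $\overline B(x,L)$, which is attained at an interior point.
By Calabi's barrier argument, we may assume that $\eta$ is smooth there.
Then $\|\nabla\eta\|\leq2/L$, and $\Delta\eta\geq-C/L$ by Laplacian comparison, where $C$ denotes constants depending only on $n$ and $k$.

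At the maximum point, $\nabla\log Y=-\nabla\log\eta$ and $\Delta\log Y\leq-\Delta\log\eta$.
Thus $|\eta\,\nu(\log Y)|\leq2/L$ and $\eta^2\Delta\log Y\leq C/L$.
Multiplying \eqref{eq:logY} by $\eta^2$ and using $H^2\leq(n-1)\|\two\|^2$, we get $(\eta H)^2\leq(n-1)^2|k|+C(1+T)/L$.
By \eqref{eq:normal}, we also have $\eta H\geq T-\lambda/T-2/L$.
Hence
\[
T-\frac\lambda T\leq\frac2L+\left((n-1)^2|k|+\frac{C(1+T)}{L}\right)^{1/2}.
\]
So $T$ is bounded independently of $x$, and $\limsup_{x\to\infty}(T-\lambda/T)\leq(n-1)\sqrt{-k}$.
This is the desired bound.
\end{proof}

\section{The normalized nonlinear Laplacian}\label{app:nonlinear}

The proof of Proposition \ref{prop:closed} uses the homogeneity of the equation, but not its linearity.
As $p$ denotes the singularity, we write $m\in(1,n)$ for the exponent.
Put $e:=(n-m)/(m-1)$, and consider, for $\lambda>0$, the equation
\begin{equation}\label{eq:nonlinear}
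\Delta G+(m-2)\frac{\hess G(\nabla G,\nabla G)}{\|\nabla G\|^2}=\lambda G.
\end{equation}
Its radial form on $\Mk$ is \eqref{eq:ode}, with $S$, $h$ and $\lambda$ replaced by $\snk^{e+1}$, $h/(m-1)$ and $\lambda/(m-1)$.
The origin is a regular singular point, with exponents $0$ and $-e$.
For $R<\pi_k$, the solution with $\phi(R)=1$ and $\phi'(R)=0$ is positive and strictly decreasing on $(0,R]$.
It is therefore not a multiple of the regular solution, which is increasing.
We let $\phi_R$ be its multiple with $\phi_R\sim r^{-e}$ and $\phi_R'\sim-er^{-e-1}$ at $0$.

\begin{theorem}\label{th:nonlinear}
Let $(M,g)$ be closed, with $\ric\geq(n-1)kg$ for some $k\in\R$, and suppose that $\rad(p)\leq R<\pi_k$.
Let $G\in C^1(M\setminus\{p\})$ be a positive function which is a smooth solution of \eqref{eq:nonlinear} on $\{\nabla G\neq0\}$, with $G\sim d^{-e}$ and $\|\nabla G\|\sim e\,d^{-e-1}$ at $p$.

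Then $G\geq\phi_R(R)$, and $\|\nabla G\|\leq|\phi_R'|(\phi_R^{-1}(G))$ on $M\setminus\{p\}$.
\end{theorem}

\begin{proof}
With the above replacements, \eqref{eq:ymono} shows that $y=-\phi_R'/\phi_R$ has negative derivative and maps $(0,R)$ onto $(0,\infty)$.
Define $\Omega$, $\rho$, $P$ and $\alpha$ as in Section \ref{sec:gradient}, and keep the notation $h=(n-1)\ctk$.
Equations \eqref{eq:tangential} and \eqref{eq:gradP} are unchanged, while \eqref{eq:normal} and \eqref{eq:riccati} become
\[
(m-1)\left(\nu(\log Y)-Y\right)=-\frac\lambda Y-H,\qquad(m-1)\left(\frac{y'}y-y\right)=-\frac\lambda y-h.
\]
Thus $E:=h(\rho)-H$ equals $(m-1)\alpha\langle\nabla P,\nu\rangle$.
For the positive-definite tensor $\mathsf A:=\mathrm{Id}+(m-2)\nu\otimes\nu$, we get $\alpha\mathsf A\nabla P=\nabla^\top\log Y+E\nu$, and the computation in Proposition \ref{prop:key} gives
\[
\dv(\alpha\mathsf A\nabla P)-\left(H-2\ctk(\rho)+\frac{(h'y/y')(\rho)}{m-1}\right)E=\|\two-\ctk(\rho)g_0\|^2+\ric(\nu,\nu)-(n-1)k.
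\]
So $P$ satisfies the strong maximum principle on $\Omega$.
The asymptotics give $\rho\sim d$, and hence $P\to0$ at $p$.
These two facts and the $C^1$ regularity of $G$ are all that the proof of Proposition \ref{prop:closed} requires.
It yields $\min G\geq\phi_R(R)$ and $P\leq0$, and \eqref{eq:equivalence} completes the proof.
\end{proof}

For $n\geq3$, $k=1$ and $\lambda=e(n+m-2)/4$, a function $G$ with these properties exists by \cite[Proposition 1.1]{Wang}, and \cite[Theorem 1.3]{Wang} is the gradient comparison with $(2\sin(r/2))^{-e}$.
In this case
\[
\phi_R(r)=(2\sin(r/2))^{-e}+\cot^{e+2}(R/2)(2\cos(r/2))^{-e}.
\]
By the argument for Lemma \ref{lem:model}(ii), Theorem \ref{th:nonlinear} is strictly stronger than that comparison at every point of every manifold other than the unit sphere.

\end{document}
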